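\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\O{\mathcal{O}} \def\A{\mathcal{A}} \def\B{\mathcal{B}}
\def\T{\mathcal{T}} \def\F{\mathcal{F}} \def\U{\mathcal{U}}
\def\DD{\mathbb{D}} \def\PP{\mathbb{P}} \def\CC{\mathbb{C}} \def\ZZ{\mathbb{Z}}
\def\Pic{\operatorname{Pic}} \def\Hom{\operatorname{Hom}} \def\Ext{\operatorname{Ext}}
\def\cliff{\operatorname{Cliff}} \def\ch{\operatorname{ch}} \def\rk{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Mukai's program for K3 surfaces of arbitrary Picard number}
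\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth ample curve of genus $g=2s+1\ge 11$ on a K3 surface $S$, with $g\ge 87$ or $\cliff(C)\ge\min\{s,7\}$. We show that restriction identifies the Brill--Noether locus of stable rank two bundles on $C$ with canonical determinant and $s+2$ sections with a dense open subset of a Fourier--Mukai partner of $S$ if and only if $\Pic(S)$ avoids five explicit configurations. The bound $87$ is optimal. In particular, Mukai's reconstruction of $S$ works whenever $C$ is Brill--Noether general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the stack $\mathcal P_g$ of pairs $(S,C)$, where $S$ is a complex K3 surface and $C\subset S$ is a smooth ample curve of genus $g$, and write $H$ for the class of $C$. On the component where $H$ is primitive, the forgetful map $\mathcal P_g\to\mathcal M_g$ is generically injective for $g=11$ and $g\ge13$ \cite{CLM}. Mukai \cite{Mu3} proposed to invert it by means of vector bundles. Let
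\[
g=2s+1,\qquad s\ge5,\qquad v=(2,H,s).
\]
Denote by $M_v(S)$ the moduli space of $H$-semistable sheaves with Mukai vector $v$, and by $M_C(2,K_C,s)$ the locus of semistable rank two bundles on $C$ with canonical determinant and at least $s+2$ sections. The expectation is that restriction identifies the two spaces, so that $S$ is a Fourier--Mukai partner of a K3 surface which depends only on $C$.

Mukai proved this for a general pair of genus $11$ \cite{Mu2}. For a general pair of any odd genus $g\ge11$, Arbarello, Bruno and Sernesi \cite{ABS} identified $M_v(S)$ with the reduction of one component of $M_C(2,K_C,s)$, and recovered $S$ when $s$ is odd. Both proofs specialize to a particular family of surfaces of Picard number two. Feyzbakhsh \cite{F1} then proved, by wall-crossing, that $M_v(S)$ is the whole Brill--Noether locus whenever $\Pic(S)=\ZZ H$. Still in Picard number one, there are analogues in higher rank, in even genus and for non-primitive curves \cite{F1,F2,F3,CLW}. The problem of arbitrary Picard number is raised in \cite{F3}. Some condition is needed there: Pagano \cite{Pa} used Fano threefolds to produce Brill--Noether loci of dimension greater than two.

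In this paper we allow any Picard lattice, and we find the exact condition. Let $M^\circ_v(S)\subset M_v(S)$ be the open set of slope-stable bundles whose restriction to $C$ is stable. Let $M_C^{st}(2,K_C,s)$ be the stable part of the Brill--Noether locus, with its determinantal scheme structure. We say that $(S,C)$ has the \emph{Mukai property} if $M_v^\circ(S)$ is non-empty and the restriction morphism
\[
\sigma:M_v^\circ(S)\longrightarrow M_C^{st}(2,K_C,s)
\]
is an isomorphism of schemes. For $\lambda\in\Pic(S)$ we write $\lambda\equiv H$ if $H-\lambda\in2\Pic(S)$.

\begin{defin}
The pair $(S,C)$ is \emph{exceptional} if $S$ carries one of the following:
\begin{itemize}
\item[(E1)] a class $\lambda\equiv H$ with $\lambda H=0$ and $\lambda^2\in\{0,-4\}$;
\item[(E2)] an elliptic pencil $|f|$ with $fH\le5$;
\item[(E3)] an elliptic pencil $|f|$ with $fH=6$, and a class $\lambda\equiv H$ with $\lambda f=0$ and $\lambda^2\in\{0,-4\}$;
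\item[(E4)] an elliptic pencil $|f|$ with $fH=8$ and $f\equiv H$;
\item[(E5)] when $g=21$, a class $B$ with $B^2=4$ and $BH=13$.
\end{itemize}
A class $\lambda\equiv H$ is \emph{critical} if $(\lambda^2,\lambda H)$ equals $(-8,0)$ or $(-4,2)$.
\end{defin}

Critical classes do not exist when $g\equiv3\pmod 4$. Our results hold in the range
\begin{equation}\label{range}
g\ge87\qquad\text{or}\qquad\cliff(C)\ge\min\{s,7\}.
\end{equation}

\begin{customthm}{\ref{main}}
Assume that \eqref{range} holds and that $(S,C)$ is not exceptional. Then $(S,C)$ has the Mukai property, and $M_C^{st}(2,K_C,s)$ is a dense open subset of a K3 surface. If there is no critical class, then all bundles in $M_C(2,K_C,s)$ are stable, and restriction is an isomorphism of smooth K3 surfaces $M_v(S)\cong M_C(2,K_C,s)$.
\end{customthm}

\begin{customthm}{\ref{converse}}
An exceptional pair satisfying \eqref{range} never has the Mukai property. There is a non-exceptional pair of genus $85$ without the Mukai property.
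\end{customthm}

Thus the question is settled for every pair of odd genus $g\ge87$. The isomorphism $M_v(S)\cong M_C(2,K_C,s)$ also holds for every Brill--Noether general curve $C$ of odd genus $g\ge11$ (Corollary \ref{BN}). In the situation of the last assertion of Theorem \ref{main}, the surface $S$ is recovered from $C$ as Mukai predicted (Theorem \ref{FM}). We do not classify the pairs with $g\le85$ and $\cliff(C)<\min\{s,7\}$, and we do not treat even genus.

Following Bayer \cite{Ba} and Feyzbakhsh \cite{F1} (see also \cite{FL}), we regard a bundle $F$ on $C$ as an object of a tilt of $\operatorname{Coh}(S)$, and we bound its sections by applying Mukai's inequality to the factors of a filtration. However, we do not locate walls. Since $\det F=K_C$, this object is self-dual. As a result its smallest subobject $P$ of maximal $\ch_2$ satisfies $c_1(P)H\le H^2$. The ordinary slope filtration of $P$ then shows that $P$ is the desired extension of $F$. A second self-dual complex, treated in the same way, gives the tangent space of the Brill--Noether locus.

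\section{Sheaves and divisor classes on the K3 surface}

From now on $(S,C)\in\mathcal P_g$ with $g=2s+1\ge11$, so $H^2=4s$. The \emph{degree} of a class $D$ is $DH$, and $\mu$-stability refers to $H$. We use the results of \cite{SD} on linear systems freely. We write $\delta=\ch_2$. A sheaf with Chern character $(b,D,\delta)$ has $\chi=2b+\delta$. If it is simple, it satisfies Mukai's inequality
\begin{equation}\label{mukai}
D^2\ge2b(b+\delta)-2.
\end{equation}
If $\lambda=H-2D$ and $j=2s-DH$, then
\begin{equation}\label{lambda}
\lambda H=2j,\qquad\lambda^2=4(D^2+j-s).
\end{equation}
For a critical class this gives $D^2=s-2$, so that $s$ is even.

Given an elliptic pencil $|f|$ of degree $k$, put $p(D)=Df$ and $u(D)=DH/k-2s\,p(D)/k^2$. A class with $p(D)=0$ is called \emph{vertical}. The Hodge index theorem, applied to $D-p(D)H/k\in f^\perp$, gives
\begin{equation}\label{hodge}
D^2\le2p(D)u(D)\le 2p(D)\,DH/k.
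\end{equation}

\begin{lem}\label{cliff}
If $D^2\ge0$ and $0<DH\le2s$, then $DH-D^2\ge\cliff(C)+2$. Consequently (E2), (E3) and (E4) do not occur if $\cliff(C)\ge\min\{s,7\}$, and $(S,C)$ is not exceptional if $\cliff(C)=s$.
\end{lem}

\begin{proof}
We have $(H-D)^2\ge D^2$, and the sections of $D$ and of $H-D$ restrict injectively to $C$. Hence both $h^0$ and $h^1$ of $\O_C(D)$ are at least $D^2/2+2$, which gives the inequality. For the rest, apply it to $f$, $(H-f)/2$, $(H-\lambda)/2$ and $B$.
\end{proof}

\begin{lem}\label{cases}
Assume that \eqref{range} holds and that $(S,C)$ is not exceptional.

a) A class of non-negative square and positive degree has degree at least $6$.

b) We are in one of the following cases.
\begin{itemize}
\item \emph{Low-genus case:} $s\le7$ and $\cliff(C)=s$.
\item \emph{Main case:} $s\ge8$, and every class with $D^2\ge0$ and $0<DH\le2s$ satisfies
\begin{equation}\label{L}
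DH-D^2\ge9,\qquad\text{or else}\qquad D^2=0,\ DH=8,\ D\not\equiv H.
\end{equation}
\item \emph{Elliptic case:} $s\ge43$, and there is an elliptic pencil of degree $6$ or $7$.
\end{itemize}

c) If $\lambda\equiv H$ has degree $2j$ with $0\le j<2s$, then $\lambda^2\le4j-8$, with equality only if $\lambda$ is critical.
\end{lem}

\begin{proof}
If $\cliff(C)\ge\min\{s,7\}$, then a) and b) follow from Lemma \ref{cliff}. Let $s\ge43$. If $D^2>0$ and $0<DH\le2s$, the index theorem gives $DH>18$ and $DH-D^2\ge DH/2>9$. If $D^2=0$ and $0<DH\le8$, the moving part of $|D|$ is therefore a non-zero multiple of an elliptic pencil. Since (E2) and (E4) are excluded, a) and b) follow.

For c), assume $\lambda^2\ge4j-8$. From $\lambda^2\le j^2/s$ we get $j\le3$. Since $\lambda^2\in4\ZZ$, this gives $\lambda^2\le0$ and $j\le2$. By a) and the exclusion of (E1), only the critical classes remain.
\end{proof}

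\begin{lem}\label{moduli}
The $\mu$-stable sheaves with Mukai vector $v$ are locally free. If (E1) holds, there are none. Otherwise they form a dense open subset $M_v^\mu(S)$ of a K3 surface. If in addition there is no critical class, this K3 surface is $M_v^\mu(S)=M_v(S)$.
\end{lem}

\begin{proof}
The first claim is \eqref{mukai} for the double dual. In case (E1) the class $B=(H-\lambda)/2$ has degree $2s$, and $\chi(\O(B),E)=2+\lambda^2/4>0$ whenever $v(E)=v$. So there is a non-zero map between $\O(B)$ and $E$ in one direction or the other, and $E$ is not $\mu$-stable.

If (E1) fails, $v$ is primitive. For a generic polarization $H'$ close to $H$, the moduli space $M_{v,H'}(S)$ is then a K3 surface of stable sheaves (\cite{Mu1}, \cite[Chapter 6]{HL}). It contains $M_v^\mu(S)$, and its points are $\mu$-semistable. A strictly $\mu$-semistable sheaf with vector $v$ is an extension of $I_{Z_2}(D_2)$ by $I_{Z_1}(D_1)$, where $\lambda=D_1-D_2\equiv H$ has degree $0$ and $\ell(Z_1)+\ell(Z_2)=2+\lambda^2/4$. Hence $\lambda$ is critical and the $Z_i$ are empty. There are finitely many such $\lambda$, and $h^1(\lambda)=2$. So these sheaves fill at most finitely many curves in $M_{v,H'}(S)$.
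\end{proof}

Let $E\in M_v^\circ(S)$ and $F=E_{|C}$. Then $h^0(F)\ge h^0(E)\ge\chi(E)=s+2$, so $\sigma$ is well defined. If $h^0(F)=s+2$, the tangent space to $M_C^{st}(2,K_C,s)$ at $F$ is dual to the cokernel of the Petri map
\[
S^2H^0(F)\longrightarrow H^0(S^2F)\cong\CC^{6s}.
\]
If $h^0(F)>s+2$, it has dimension $6s$. As in \cite[\S3]{ABS}, we compare the Petri map with multiplication on $S$ through the exact sequence
\begin{equation}\label{tangent}
0\to H^0(S^2E)\to H^0(S^2F)\overset{\partial}\longrightarrow H^1(S^2E(-H))=H^1(\mathcal End_0E)\cong\CC^2,
\end{equation}
in which $\partial$ is the transpose of $d\sigma$.

\section{Self-dual complexes on $S$}

Let $\T$ be the category of sheaves all of whose non-zero torsion-free quotients have positive degree. Let $\F$ be the category of torsion-free sheaves all of whose subsheaves have degree $\le0$. The complexes $X$ with $\mathcal H^{-1}(X)\in\F$, $\mathcal H^0(X)\in\T$ and no other cohomology form the heart $\A$ of a bounded t-structure on $D^b(S)$ \cite[\S6]{Br}. The degree is non-negative on $\A$. A subobject $X$ of a sheaf $G\in\A$ is a sheaf, and the kernel of the sheaf map $X\to G$ lies in $\F$.

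Let $\B\subset\A$ consist of the objects with no non-zero subobject of degree $0$. Put $\DD X=R\mathcal Hom(X,\O)[1]$. This functor acts on Chern characters by $(b,D,\delta)\mapsto(-b,D,-\delta)$. The following facts are standard.

\begin{lem}\label{heart}
a) If $X\in\A$ has degree $0$, then $\delta(X)\ge0$, with equality only if $X\cong\O[1]^r$. In particular $\O[1]$ is a simple object of $\A$.

b) $\DD$ preserves $\B$.
\end{lem}

\begin{proof}
a) The sheaf $\mathcal H^0(X)$ has finite length, and $\mathcal H^{-1}(X)$ is $\mu$-semistable of degree $0$. By \eqref{mukai} and the index theorem, each $\mu$-stable factor of the latter has $\delta\le0$, with equality only for $\O$. Finally $\Ext^1(\O,\O)=0$.

b) If $X\in\B$, Serre duality gives $\Hom(X,\O_x[i])=0$ for all $x\in S$ and $i\ne0,1$. So $X$ is a complex of two vector bundles in degrees $-1$ and $0$. Such a complex lies in $\B$ if and only if $\mathcal H^0(X)\in\T$ and all non-zero subsheaves of $\mathcal H^{-1}(X)$ have negative degree. Equivalently,
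\[
\Hom(X,M)=0\quad\text{and}\quad\Hom(M^\vee[1],X)=0
\]
for every $\mu$-semistable bundle $M$ of degree $\le0$. These two conditions are exchanged by $\DD$.
\end{proof}

\begin{defin}
An object $Y\in\B$ is \emph{admissible} if $\ch(Y)=(0,2H,0)$, $\DD Y\cong Y$, $h^0(Y)\ge s+2$, and there is an exact sequence $0\to G\to Y\to\O[1]^n\to0$ in $\A$, with $G$ a sheaf and $n\ge0$.
\end{defin}

\begin{prop}\label{key}
Let $Y$ be admissible. The function $\delta$ attains a maximum on the subobjects of $Y$, and there is a smallest subobject $P$ attaining it. It is a subobject of $G$, hence a sheaf, and its non-zero quotients in $\A$ have $\delta>0$. Put $\Gamma=H-c_1(P)$. There are finitely many classes $N_\nu$ and integers $m_\nu\ge0$ such that
\begin{equation}\label{data}
N_\nu H>0,\qquad N_\nu^2\ge2m_\nu^2-2,\qquad\sum N_\nu=2\Gamma,\qquad h^0(Y)\le\chi(P)+\sum m_\nu.
\end{equation}
In particular the $N_\nu$ are effective, and $P$ has degree at most $4s$.
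\end{prop}

\begin{proof}
Intersecting a subobject with $G$ does not change $\delta$. Let $X\subset G$. We have $h^2(X)=0$. The kernel $K\in\F$ of $X\to G$ has $h^0(K)\le\rk K$, because its sections generate a trivial subsheaf. Hence
\[
\delta(X)+\rk X=\chi(X)-\rk X\le h^0(G).
\]
So $\delta$ has a maximum, and the maximizers contained in $G$ have bounded rank. By additivity, the intersection of two maximizers is a maximizer. Among the maximizers in $G$ choose $P$ of least degree, and then of greatest rank. For any maximizer $X$, Lemma \ref{heart} gives $P/(P\cap X)\cong\O[1]^r$, and $r=0$ by the choice of the rank. Thus $P$ is the smallest maximizer, and its non-zero quotients have $\delta>0$. In particular $H^1(P)^\vee=\Hom(P,\O[1])=0$.

If $P\subset X\subset Y$ and $X$ has the same degree as $P$, then $X/P\cong\O[1]^r$ with $r\le\dim\Hom(\O[1],Y/P)$. Take such an $X$ with $r$ maximal, so that $Y/X\in\B$. Dualizing, we get an exact sequence
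\[
0\to X'\to Y\to\DD X\to0,\qquad X'=\DD(Y/X).
\]
Since $\delta(X')=\delta(X)$, we have $P\subset X'$. Since $\DD X\in\B$, we even have $X\subset X'$. The object $Q=X'/X$ lies in $\B$ and has Chern character $(0,2\Gamma,0)$. All its subobjects have $\delta\le0$. The cohomology sequence of $0\to P\to X\to\O[1]^r\to0$ gives $h^0(X)=\chi(P)-r$ and $h^0(\DD X)=h^1(X)=r$. Therefore
\[
h^0(Y)\le\chi(P)+h^0(Q).
\]

The objects with $\delta=0$ whose subobjects have $\delta\le0$ are the semistable objects in the sense of King \cite{Ki}. They form an abelian subcategory $\A_0\subset\A$. Every $W\in\A_0$ has finite length. Indeed, by induction on the degree we may assume that each of its subobjects in $\A_0$ has degree $0$ or $\deg W$. Such a subobject, or its quotient, is a sum of copies of $\O[1]$, whose number is bounded by $\dim\Hom(\O[1],W)$ or by $\dim\Hom(W,\O[1])$.

Now $\chi(Q)=h^{-1}(Q)=h^2(Q)=0$, so $h^0(Q)=h^1(Q)=\dim\Hom(Q,\O[1])$. Hence $\O[1]$ occurs at least $h^0(Q)$ times in a composition series of $Q$ in $\A_0$. As $\rk Q=0$, the ranks of the other composition factors add up to at least $h^0(Q)$. These factors have positive degree and only scalar endomorphisms, so they satisfy \eqref{mukai} with $\delta=0$. Let $N_\nu$ be their first Chern classes and $m_\nu$ the absolute values of their ranks.
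\end{proof}

\section{Geometry of the sheaf $P$ in the non-exceptional case}

In this section \eqref{range} holds and $(S,C)$ is not exceptional. We keep the notation of Proposition \ref{key}, and we set $\gamma=\Gamma H$ and $m=\sum m_\nu$.

\begin{prop}\label{P}
Let $Y$ be admissible. Assume that $P$ is torsion-free and that
\begin{equation}\label{sub}
DH-\ell(Z)\le2s\qquad\text{for every rank one subsheaf } I_Z(D)\subset P.
\end{equation}
Then $h^0(Y)=s+2$. Moreover, either $P\in M_v^\mu(S)$, or there is a critical class and equality holds in \eqref{sub} for some subsheaf.
\end{prop}

We will show, in each case of Lemma \ref{cases}, that
\begin{equation}\label{goal}
\rk P=2\qquad\text{and}\qquad m=0.
\end{equation}

\begin{lem}
Proposition \ref{P} follows from \eqref{goal}.
\end{lem}

\begin{proof}
We have $s+2\le h^0(Y)\le\chi(P)$. If $P$ is $\mu$-stable, \eqref{mukai} gives $c_1(P)^2\ge4s-2$. Then $\gamma\le1$ by the index theorem, and $\Gamma^2\ge2\gamma-2$. By Lemma \ref{cases} a), $\gamma=0$. So $\Gamma=0$ by \eqref{data}, and $\chi(P)=s+2$ by \eqref{mukai}.

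Otherwise $P$ is an extension of $I_{Z_2}(D_2)$ by $I_{Z_1}(D_1)$ with $D_1H\ge D_2H>0$. Define $\lambda_i$, $j_i$ as in \eqref{lambda}, and put $\ell_i=\ell(Z_i)$. Then $|j_i|<2s$, $j_2\ge0$ and $j_1+\ell_1\ge0$. Lemma \ref{cases} c) gives
\[
\chi(I_{Z_i}(D_i))\le\frac s2+1+\frac{|j_i|-j_i}2-\ell_i\le\frac s2+1 .
\]
So equality holds throughout, $h^0(Y)=s+2$, and each $\lambda_i$ is critical up to sign. If $j_1\le0$, we have equality in \eqref{sub}.

It remains to exclude $j_1=j_2=1$. In this case $\gamma=2$, so $\Gamma^2\le-2$, and $\Gamma^2+(D_1-D_2)^2=-4$. Since $D_1-D_2$ has degree $0$ and $H$ is ample, $D_1=D_2$. Thus $2\lambda_1=2\Gamma$ is effective. As $(\lambda_1+2H)\lambda_1=0$, it has a component $R$ with $\lambda_1R\le-2RH$. The class $2R-\lambda_1\equiv H$ has degree $2j$ with $j=RH-1\in[0,3]$, and square at least $8j-4$. This contradicts Lemma \ref{cases} c).
\end{proof}

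For the first two cases, filter $P$ so that the factors are torsion-free and $\mu$-stable, with non-increasing slopes. To a factor of rank $b$ and first Chern class $D$ we assign the \emph{weight} $d=DH$ and the \emph{excess} $e=4\chi-d$. To a pair $(N_\nu,m_\nu)$, which we call a \emph{middle term}, we assign the weight $d=N_\nu H/2$ and the excess $e=4m_\nu-d$. Summing over all factors and middle terms, \eqref{data} gives
\begin{equation}\label{sum}
\sum d=4s,\qquad\sum e\ge8.
\end{equation}
The last factor has $\delta\ge1$, so $D^2\ge2b^2$ by \eqref{mukai}, and its slope is at least $\sqrt{8s}$. Hence every factor satisfies
\begin{equation}\label{any}
d\ge b\sqrt{8s},\qquad e\le4b+\frac{2D^2+4}b-d\le4b+\frac4b+\frac{d^2}{2sb}-d.
\end{equation}
Let $D_0$ be whichever of $D$ and $H-D$ has smaller degree (take $D$ if the degrees agree). Put $d_0=D_0H$, $j=2s-d_0$ and $\lambda=H-2D_0$. Note that $d-D^2=d_0-D_0^2$. Only the first factor can have rank one and $d>2s$, and it then satisfies \eqref{sub}. We obtain
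\begin{align}
b=2:&\qquad e\le10-(d_0-D_0^2),\label{two}\\
b=1:&\qquad e\le2D_0^2+8-d\le e_0:=2D_0^2+8-d_0=8-j+\lambda^2/2.\label{one}
\end{align}
If $b=2$ and $d_0=0$, then $e\le8$, because $4$ divides $e$.

\begin{lem}
Statement \eqref{goal} holds in the Low-genus case.
\end{lem}

\begin{proof}
By \eqref{sum} it is enough to show that $e\le2d/s$, with equality only for factors of slope $2s$.

For a middle term we need $N_\nu H>8sm_\nu/(s+2)$. This is clear for $m_\nu=0$, and follows from Lemma \ref{cliff} for $m_\nu=1$. For $m_\nu\ge2$ it follows from $(N_\nu H)^2\ge8s(m_\nu^2-1)$, unless $m_\nu=2$ and $s\le6$. A failure there would give $N_\nu H\le12$ and $N_\nu^2\ge6$, contradicting Lemma \ref{cliff} for $N_\nu$ or for $H-N_\nu$.

If $b\ge3$, then \eqref{any} gives $2sb(e-2d/s)\le8s-(d-4b)(2sb-d)<0$, since $d-4b>6$ and $2sb-d\ge2s$.

Let $b=2$ and $d_0>0$, and note that $d\ge13$. If $D_0^2\ge0$, then $e\le8-s<2d/s$ by Lemma \ref{cliff}. If $D_0^2<0$, then $e\le8-d_0<2d/s$.

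Let $b=1$. If $D_0^2<0$ or $d_0=0$, then $e<0$. Otherwise Lemma \ref{cliff} gives $\lambda^2\le-8$. So $e\le4-j\le2d/s$, with equality only for $j=0$.
\end{proof}

\begin{lem}
Statement \eqref{goal} holds in the Main case.
\end{lem}

\begin{proof}
Call a factor \emph{large} if $e\ge3$, and \emph{small} if $e\in\{1,2\}$. Every factor has $d\ge8b$.

\emph{Middle terms.} If $m_\nu\le1$, then $e\le0$ by \eqref{L}, with equality only if $m_\nu=1$ and $d=4$. If $m_\nu\ge2$, then $N_\nu H\ge15$ by \eqref{L}, and $(N_\nu H)^2\ge8s(m_\nu^2-1)$. Hence $d\ge15/2$ and $e\le1/2$, and even $e\le0$ when $s\ge10$.

\emph{Factors with $b\ge2$.} If $e>0$, then $d\ge2s-2$. For $s\le10$ this follows from $d\ge2\sqrt{8s}$. For $s\ge11$, the last bound in \eqref{any} is negative at $d=b\sqrt{8s}$ and decreasing for $d\le2s$.

That bound is convex in $d$. For $b\ge3$ its values at $d=b\sqrt{8s}$ and $d=4s$ are at most $4/b$ and $(40-4s)/3$, because $b^2\le2s$. So a factor with $b\ge3$ is not large. A large factor with $b=2$ has $e\le8-d_0$, by \eqref{two} and \eqref{L}. Then $d_0=4s-d\le5$, so the remaining terms are middle terms with $e\le0$. Now \eqref{sum} forces $d_0=0$, and \eqref{goal} holds. We may therefore assume that all large factors have rank one.

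\emph{Factors with $b=1$ and $e>0$.} By \eqref{one}, \eqref{L} and the index theorem,
\begin{equation}\label{pos}
D_0^2\ge2,\qquad d_0\ge D_0^2+9,\qquad e_0\le D_0^2-1,\qquad e_0\le8-\frac{jd_0}{2s}.
\end{equation}
Suppose $e_0\ge3$. Then $D_0^2\ge4$, $d_0\ge13$ and $jd_0\le10s$. Since $j+d_0=2s$, these imply $j\le7$. If $\lambda^2\ge0$, then $j>0$, and \eqref{L} applied to $\lambda$ gives $e_0=3$ and $(\lambda^2,j)=(0,5)$ or $(4,7)$. In the second case $D_0^2=s-6$, and $s\le12$ by the index theorem, so $s=10$ or $12$. The value $s=10$ gives (E5). For $s=12$ the class $3D_0-H$ has square $0$ and degree $3$. Both are excluded. If $\lambda^2<0$, then $e_0\le6-j$, and $e_0\le4$ when $j=0$. We conclude that $e_0\le5$, and that a large factor satisfies one of
\begin{equation}\label{large}
e=3,\ d\ge2s-5;\qquad e=4,\ d\ge2s-2;\qquad e=5,\ d=2s-1,\ s\text{ even}.
\end{equation}

We claim that a small factor, of any rank, satisfies
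\begin{equation}\label{small}
d\ge11,\qquad3d>2s+2,\qquad\text{and}\quad d\ge\max\{14,2s-10\}\ \text{ if }e=2.
\end{equation}
This is clear if $d\ge2s-2$, so assume $b=1$ and $D=D_0$. Then $e=e_0$, since $e_0\le5$ and $4$ divides $e_0-e$, while $e_0=5$ would give $d=2s-1$. If $s\ge16$, then \eqref{pos} gives $d\ge11$ and $d(2s-d)\le14s<11(2s-11)$, so $d\ge2s-10$. If $s\le15$, only the case $e=2$ needs proof. There $d=2D^2+6$ with $D^2\ge4$, and the index theorem leaves $d=14$ with $s\le12$, or $d=18$ with $s\le13$, or $d\ge22$. This proves \eqref{small}.

\emph{Conclusion.} Every term other than a large factor has $e<2d/(s+1)$. By \eqref{sum} and \eqref{large}, there are one or two large factors.

Suppose there is only one. If it has $e=3$ or $e=4$, the other terms have total excess less than $5$ or $4$ respectively, which is too little. So $e=5$, $s$ is even, and the other terms have total weight $2s+1$ and total excess at least $3$. For $s=8$ this is impossible, since each of them has $e\le d/7$. For $s\ge10$, by \eqref{small}, they must consist of a small factor with $e=2$ and $d=2s-10$, and a small factor with $d=11$. By the proof of \eqref{small}, $s=12$, and the classes $D$, $D'$ of these factors have squares $4$ and $2$. Then $(D+D')^2\le625/48$ gives $DD'\le3$. So $D-D'$ has non-negative square and degree $3$, which is impossible.

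Thus there are two large factors, with excesses $e_1$ and $e_2$. The other terms have total weight at most $10$, hence total excess at most $1/2$. So $e_1+e_2\ge8$. By \eqref{large} the remaining weight is then at most $6$, and at most $3$ if $e_1+e_2>8$. In particular $\rk P=2$. If $m>0$, then $\gamma\ge4$, so $e_1+e_2=8$, and every middle term has $e=0$ and $d=4$. There is then just one, so $\Gamma^2\ge0$ and $\gamma=4$. This contradicts Lemma \ref{cases} a).
\end{proof}

\begin{lem}
Statement \eqref{goal} holds in the Elliptic case.
\end{lem}

\begin{proof}
Let $|f|$ be a pencil of degree $k\in\{6,7\}$. This time we filter $P$ by saturated subsheaves so that the factors $(b_i,D_i,\delta_i)$ are stable on the generic fibre, with non-increasing slopes $p_i/b_i$. The factors are simple.

\emph{Step 1. All $p_i$ are positive, and so are all the sums $\sum_{i\ge t}\delta_i$.} Suppose $K\in\F$ has only non-negative slopes on the generic fibre. Let $0\ge\mu_1>\mu_2>\cdots$ be the slopes of its Harder--Narasimhan factors with respect to $H$, and $q_i$ their fibre degrees. Bogomolov's inequality and \eqref{hodge} give $k\delta(K)\le\sum\mu_iq_i$. Since all sums $\sum_{i\ge t}q_i$ are non-negative, summation by parts gives $\delta(K)\le0$.

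Let $P'\ne P$ be a step of our filtration, possibly zero, whose factors have $p_i>0$. Let $P''\subset P'$ be the subsheaf with $P''\in\T$ and $P'/P''\in\F$. Then $P/P''$ is a quotient of $P$ in $\A$, so
\[
\delta(P/P')=\delta(P/P'')-\delta(P'/P'')>0.
\]
If all factors of $P/P'$ had $p_i\le0$, the preceding paragraph would apply to $(P/P')^\vee$ and give $\delta(P/P')\le0$. This proves the claim.

\emph{Step 2. The rank of $P$ is two.} Put $w=u+p$, so that $w(H)=2s/k+k$. If $(b,D,\delta)$ satisfies \eqref{mukai} and $p=p(D)>0$, then by \eqref{hodge}
\[
w(D)\ge p+\frac{b^2-1+b\delta}p\ge b+\frac{b\delta}p.
\]
Hence $w(N_\nu)\ge m_\nu$ if $N_\nu$ is not vertical. The same holds if it is vertical, because then $w(N_\nu)=N_\nu H/k$, and $m_\nu>0$ forces $m_\nu=1$ and $N_\nu\in\ZZ f$.

Let $P_0\subset P$ be formed by the factors with $p_i>2b_i$. For the other factors the numbers $2b_i/p_i$ are at least $1$ and non-decreasing. By Step 1 and summation by parts, $2w(c_1(P/P_0))\ge\chi(P/P_0)\ge0$. Let $b$, $p$, $u$ now denote the invariants of $P_0$. From \eqref{data} we get $p\le k$, $u\le2s/k+k-p$, and
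\begin{equation}\label{ell}
s+2\le\chi(P_0)-2u+\frac{4s}k+2(k-p).
\end{equation}
If $P_0=I_Z(D)$, then $\chi(P_0)\le2+pu-\ell(Z)$, and \eqref{sub} gives $u\le2s(k-p)/k^2+\ell(Z)/k$. Hence
\[
\chi(P_0)-2u\le2+2s(p-2)(k-p)/k^2.
\]
If $b\ge2$ and $(b,p)\ne(2,k)$, all factors of $P_0$ have the same slope. Then $\delta(P_0)\le pu/b$, and
\[
\chi(P_0)-2u\le2b+(p/b-2)(2s/k+k-p).
\]
The right side of \eqref{ell} is therefore bounded as follows.
\[
\begin{array}{c|c|c}
(b,p)&k=6&k=7\\ \hline
(0,0)&2s/3+12&4s/7+14\\
(1,3)&5s/6+8&36s/49+10\\
(1,p),\ p\ge4&8s/9+6&40s/49+8\\
(2,5)&5s/6+13/2&5s/7+9\\
(2,6)& &6s/7+7\\
(3,7)& &2s/3+6
\end{array}
\]
Each entry is less than $s+2$ for $s\ge43$. Hence $(b,p)=(2,k)$. It follows that $P=P_0$, that all $N_\nu$ are vertical, and that $2\gamma\ge km$.

\emph{Step 3. We have $m=0$.} Suppose $m\ge1$. The inequality $\chi(P)+m\ge s+2$ reads
\begin{equation}\label{last}
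\Gamma^2-v(P)^2\ge2\gamma-4m\ge(k-4)m.
\end{equation}
Here $\Gamma^2\le0$, with equality only if $\Gamma\in\ZZ f$. If $P$ has a single factor, then $v(P)^2\ge-2$. This forces $\Gamma^2=0$, $k=6$, $m=1$ and $\gamma=3$, which is absurd.

So $P$ has two factors $I_{Z_i}(D_i)$. With $\xi=D_1-D_2$ and $\ell=\ell(Z_1)+\ell(Z_2)$ we have $-v(P)^2=8+\xi^2-4\ell$. If $k=6$, the classes $\Gamma\pm\xi\equiv H$ are vertical. Since (E3) is excluded, their squares are at most $-8$. Then $\Gamma^2+\xi^2\le-8$, contradicting \eqref{last}.

If $k=7$, then $\xi f=1$, and $\xi H\le\gamma+2\ell$ by \eqref{sub}. By \eqref{hodge}, $\xi^2\le2\xi H/7-4s/49$, and $4s/49>7/2$. So \eqref{last} gives
\[
\frac92+\Gamma^2-\frac{24}7\ell>\frac{12}7\gamma-4m\ge\frac{20}7,
\]
where the last step uses $\gamma\ge\lceil7m/2\rceil$. Hence $\ell=0$ and $\Gamma=tf$. The middle expression is at least $4t$, so $t=1$ and $m=2$. Now \eqref{last} gives $\xi^2\ge-2$, whence $\xi H\ge2s/7-7>5$. As $\xi H$ is odd and at most $7$, it equals $7$. Then $f-\xi\equiv H$ has degree $0$ and square at least $-4$, which is (E1).
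\end{proof}

This completes the proof of Proposition \ref{P}.

\section{Brill--Noether loci in the non-exceptional case}

\begin{theorem}\label{main}
Assume that \eqref{range} holds and that $(S,C)$ is not exceptional. Then $(S,C)$ has the Mukai property, and $M_C^{st}(2,K_C,s)$ is a dense open subset of a K3 surface. If there is no critical class, then all bundles in $M_C(2,K_C,s)$ are stable, and restriction is an isomorphism of smooth K3 surfaces $M_v(S)\cong M_C(2,K_C,s)$.
\end{theorem}

We keep these hypotheses until the theorem is proved. We show in turn that $M_v^\circ(S)$ is non-empty, that $\sigma$ is bijective, and that its target is smooth.

\begin{lem}\label{restr}
$M_v^\circ(S)$ is dense in $M_v^\mu(S)$, and the two coincide if there is no critical class.
\end{lem}

\begin{proof}
Let $E\in M_v^\mu(S)$, and let $L$ be a quotient line bundle of $E_{|C}$ of degree $2s-t$, with $t\ge0$. The bundle $V=\ker(E\to L)$ has $c_1=0$ and $\delta=s-2+t>0$. By Bogomolov's inequality it is an extension of some $I_Z(-B)$ by $\O(B)$ with $BH>0$. Moreover $BH<2s$, because $E$ is $\mu$-stable. For $\lambda=H-2B$, formula \eqref{lambda} gives $\lambda^2=4(j-2+t+\ell(Z))$. By Lemma \ref{cases} c), $\lambda$ is critical, with $\lambda H=2$.

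By stability $\O(B)$ is saturated in $E$, and the quotient is $I_x(H-B)$ for a point $x$. If $x\notin C$, then $x\in Z$. But $Z$ is empty, so $x\in C$. The class $\lambda$ is not effective: it would be a sum $R_1+R_2$ of two disjoint curves of degree one, and $R_1-R_2$ would give (E1). So $\lambda$ has no cohomology, and $\Ext^1(I_x(\lambda),\O)=\CC$. Thus $E$ is determined by $x\in C$ and one of finitely many classes $\lambda$.
\end{proof}

\begin{prop}\label{extend}
Let $F$ be a semistable rank two bundle on $C$ with $\det F=K_C$ and $h^0(F)\ge s+2$. Then $h^0(F)=s+2$. If $F$ is stable, or if there is no critical class, then $F\cong E_{|C}$ for a unique $E\in M_v^\mu(S)$, and $H^0(E)=H^0(F)$.
\end{prop}

\begin{proof}
Let $i:C\to S$ be the inclusion. Since $\DD(i_*F)=i_*(F^\vee\otimes K_C)$, the sheaf $Y=G=i_*F$ is admissible. The torsion of $P$ embeds in $i_*F$. If it were non-zero, it would have degree at least $4s$, and so it would be all of $P$. Then $\delta(P)=\chi(P)\le0$ by semistability, contradicting Proposition \ref{key}. So $P$ is torsion-free.

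A subsheaf $I_Z(D)\subset P$ of positive degree maps non-trivially to $i_*F$. Its image is $\O_C(D)(-Z\cap C)$, which has degree at least $DH-\ell(Z)$. So \eqref{sub} holds, and it is strict if $F$ is stable. Proposition \ref{P} gives $h^0(F)=s+2$ and, under either additional assumption, $P\in M_v^\mu(S)$.

If the image of $P\to i_*F$ had rank one on $C$, the kernel would be a sheaf in $\F$ with $c_1=0$ and $\delta\ge s-2$, contradicting Lemma \ref{heart} a). So $P_{|C}\to F$ is injective, and it is an isomorphism because the degrees agree. If also $F\cong E_{|C}$ with $E\in M_v^\mu(S)$, then $0\to E\to i_*F\to E^\vee[1]\to0$ is exact in $\A$ and $\delta(E)=\delta(P)$. So $P\subset E$, and $P\cong E$ by stability. Finally $s+2\le h^0(E)\le h^0(F)$.
\end{proof}

\begin{lem}\label{gen}
Every $E\in M_v^\circ(S)$ is globally generated outside a finite set.
\end{lem}

\begin{proof}
Since $C$ is ample, it suffices to show that $F=E_{|C}$ is globally generated. Otherwise all its sections lie in a subsheaf $F'$ with $F/F'\cong\O_x$. By Serre duality $h^0(F'(x))=h^1(F')=s+3$. So some bundle $F'\subset F''\subset F'(x)$ with canonical determinant has $s+3$ sections. The line subsheaves of $F'$ have degree at most $2s-1$, so $F''$ is semistable. This contradicts Proposition \ref{extend}.
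\end{proof}

\begin{prop}\label{mult}
For every $E\in M_v^\circ(S)$ the map $S^2H^0(E)\to H^0(S^2E)$ is surjective.
\end{prop}

\begin{proof}
Let $\eta\in H^0(S^2E)^\vee=H^2(S^2E^\vee)\subset\Ext^1(E,\DD E)$ vanish on the image. It defines an extension in $\A$,
\[
0\to\DD E\to Y\to E\to0.
\]
We have $Y\in\B$, and $\DD Y\cong Y$ because $\eta$ is symmetric. We will show that the extension splits.

A section $\tau$ of $E$ gives a map $\DD E\to\O[1]$. The obstruction to extending it to $Y$ lies in $\Ext^2(E,\O)=H^0(E)^\vee$. It is the functional $\tau'\mapsto\eta(\tau\tau')$, which is zero. By Lemma \ref{gen}, the cokernel $N$ of $E^\vee\to H^0(E)^\vee\otimes\O$ is torsion-free. It is globally generated of rank $s$, with $c_1(N)=H$ and $\Hom(N,\O)=0$, so $N\in\T$. We obtain exact sequences in $\A$,
\[
0\to G\to Y\to\O[1]^{s+2}\to0,\qquad0\to N\to G\to E\to0.
\]
By self-duality $h^0(Y)=\dim\Hom(Y,\O[1])\ge s+2$. Hence $Y$ is admissible. Since $G$ is torsion-free, so is $P$.

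We claim that every rank one subsheaf of $P$ has degree less than $2s$. One of degree at least $2s$ would embed in $G$, hence in $N$ by the stability of $E$. Let $N'$ be the quotient of $N$ by its saturation. It has rank $s-1$, and $D=c_1(N')$ has degree at most $2s$. Now $s$ general sections generate $N'$ outside a finite set, and $H^0(N'^\vee)=0$. The resulting sequence $0\to N'^\vee\to\O^s\to\O(D)$ shows that $h^0(D)\ge s$ and that $|D|$ has no fixed component. If $D^2>0$, then $h^0(D)=D^2/2+2\le s/2+2$. If $D^2=0$, then $h^0(D)\le s/3+1$ by Lemma \ref{cases} a). Both are impossible, and the claim follows.

By Proposition \ref{P}, $P\in M_v^\mu(S)$. It is not a subobject of $\DD E$, for the quotient would have degree $0$ and $\delta=-2(s-2)$. So $P\to E$ is non-zero, hence an isomorphism. Thus $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{moduli} and \ref{restr}, $M_v^\circ(S)$ is a dense open subset of a K3 surface. By Proposition \ref{extend}, $\sigma$ is bijective, so its target has dimension two at every point. By Proposition \ref{mult} and \eqref{tangent}, the tangent spaces of the target have dimension at most two. Hence $\sigma$ is a bijective morphism of smooth complex varieties, and so an isomorphism. If there is no critical class, the same statements show that $M_v^\circ(S)=M_v(S)$ and that every bundle in $M_C(2,K_C,s)$ is stable.
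\end{proof}

\begin{cor}\label{BN}
Let $(S,C)\in\mathcal P_g$ with $g\ge11$ odd. If $C$ has maximal Clifford index, then $(S,C)$ has the Mukai property. If $C$ is Brill--Noether general, then $M_v(S)\cong M_C(2,K_C,s)$.
\end{cor}

\begin{proof}
In both cases $\cliff(C)=s$, so the pair is not exceptional by Lemma \ref{cliff}. A critical class $H-2D$ would give $h^0(\O_C(D))\,h^1(\O_C(D))\ge(s/2+1)^2>g$.
\end{proof}

By Shatova's theorem \cite{Sh}, the second assertion applies to every smooth curve in $|H|$ when $(S,H)$ is Brill--Noether general in Mukai's sense.

\section{Brill--Noether loci in the exceptional case}

\begin{theorem}\label{converse}
An exceptional pair satisfying \eqref{range} never has the Mukai property. There is a non-exceptional pair of genus $85$ without the Mukai property.
\end{theorem}

Suppose that a pair has the Mukai property, and let $E\in M_v^\circ(S)$ and $F=E_{|C}$. By the discussion around \eqref{tangent}, $H^0(E)=H^0(F)$ has dimension $s+2$, the Petri map has rank $6s-2$, and $\partial$ is onto. Hence $S^2H^0(E)\to H^0(S^2E)$ is onto.

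\begin{lem}\label{gon}
If $C$ has gonality $k\le5$, then $(S,C)$ does not have the Mukai property.
\end{lem}

\begin{proof}
Let $F$ be as above, and let $\pi:C\to\PP^1$ have degree $k$. By duality the splitting type of the rank $2k$ bundle $\pi_*F$ is symmetric about $-1$. So the sum $U$ of its summands of non-negative degree has rank $r\le5$. The Petri map factors through $H^0(\PP^1,S^2U)$, which has dimension $(r+1)(s+2-r/2)\le6s-3$.
\end{proof}

\begin{lem}\label{fibre}
Let $E\in M_v^\circ(S)$ fit in a sequence $0\to E'\to E\to L\to0$. Assume that $L$ is a line bundle of degree $1$ or $2$ on a smooth elliptic curve, and that $E'$ is an extension of two nef and big line bundles. Then $(S,C)$ does not have the Mukai property.
\end{lem}

\begin{proof}
The kernel of $S^2E\to L^2$ contains $S^2E'$, and the quotient by this subsheaf is a quotient of $E'\otimes L$. Since $H^1(S^2E')=H^1(E'\otimes L)=0$, the map $H^0(S^2E)\to H^0(L^2)$ is onto. But $S^2H^0(L)\to H^0(L^2)$ is not onto. So neither is $S^2H^0(E)\to H^0(S^2E)$.
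\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Cases (E1) and (E2) follow from Lemmas \ref{moduli} and \ref{gon}. We assume from now on that they do not occur.

\emph{Cases (E3) and (E4).} By Lemma \ref{cliff}, $s\ge43$. Put $k=fH$. In case (E4) let $\lambda=f$. In case (E3) choose $\lambda$ with $\lambda H\ge0$ minimal. Since we may change its sign and add multiples of $2f$, we have $0<\lambda H\le6$. So either $\lambda=f$ or $\lambda^2=-4$. Put $A=(H+\lambda)/2$ and $B=(H-\lambda)/2$.

Suppose $\lambda=f$. Given a line bundle $\zeta$ of degree two on a smooth fibre $f_0$, let $E$ be the kernel of the evaluation map $H^0(\zeta)\otimes\O(A)\to\zeta(A)$. It has Mukai vector $v$ and fits in
\[
0\to\O(B)^2\to E\to L\to0,\qquad L=\zeta^{-1}(A),\qquad\deg L=k/2-2\in\{1,2\}.
\]
If $\O(D)\subset E$ and $DH\ge2s$, then $A-D$ is effective of degree at most $4$. So it does not move and does not contain $f_0$. Then $\O(D)$ lies in a constant summand $\O(A)$ and maps non-trivially to $\zeta(A)$, which is absurd. Hence $E$ is $\mu$-stable. It determines $(f_0,\zeta)$, because $h^0(E(-B))=2$.

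Suppose $\lambda^2=-4$. If $\lambda$ were effective, it would not be $1$-connected, say $\lambda=R_1+R_2$ with $R_1R_2\le0$. Then $\pm(R_1-R_2)$ would contradict the choice of $\lambda$. So $\lambda$ has no cohomology. As in \cite{Mu2,ABS}, each $x\in S$ gives a unique non-split extension
\[
0\to\O(B)\to E\to I_x(A)\to0.
\]
It is locally free with Mukai vector $v$, and it determines $x$. A destabilizing line bundle would give a curve of degree at most $3$ through $x$, so $E$ is $\mu$-stable for general $x$. Let $f_0$ be the fibre through $x$. Then $L=\O_{f_0}(A)(-x)$ is a quotient of $E$ of degree two, and the kernel is an extension of $\O(A-f)$ by $\O(B)$.

In both cases we have found a dense subset of $M_v^\mu(S)$. Under the Mukai property it meets $M_v^\circ(S)$. To contradict this by Lemma \ref{fibre}, we check that $B$ and $A-f$ are nef and big. Each has the form $(H-\lambda')/2$, with $\lambda'$ vertical, $\lambda'^2\ge-4$ and $0<\lambda'H\le10$. Its square is positive by \eqref{lambda}. If it is negative on a $(-2)$-curve $R$ of degree $d$, the Cauchy--Schwarz inequality in $H^\perp$ gives
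\[
d+2\le\lambda'R\le\frac{5d}{2s}+\sqrt{\Big(4+\frac{25}s\Big)\Big(2+\frac{d^2}{4s}\Big)}<3.1+\frac d4 .
\]
So $d=1$. By \eqref{hodge} a non-vertical curve has degree at least $2s/k-k>1$, so $R$ is vertical. Cauchy--Schwarz in $f^\perp$ now gives $\lambda'R\le\sqrt8<3$, a contradiction.

\emph{Case (E5).} Here $\cliff(C)=7$. The class $H-3B$ has square $-2$ and degree $1$. So $L=\O_C(B)$ satisfies $K_C=L^3(x)$ for a point $x$. The value of the Clifford index shows that $L$ is base-point-free, that $h^0(L)=h^0(L(x))=4$, and that $C$ has gonality at least $9$.

For a base-point-free net $W\subset H^0(L)$, let $V_W$ be the cokernel of $\O_C\to W^\vee\otimes L$. It has determinant $K_C(-x)$ and at least $11$ sections. The bundle $V_W\otimes L^{-1}$ is globally generated and has no trivial quotient, so its quotient line bundles have degree at least $9$. Hence the line subsheaves of $V_W$ have degree at most $17$. As in Lemma \ref{gen}, there is a bundle $V_W\subset F_W\subset V_W(x)$ with canonical determinant and at least $12=s+2$ sections. Its line subsheaves have degree at most $18$. So $F_W$ is stable, and no line subsheaf of $F_W\otimes L^{-1}$ has two sections.

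We now use an argument of Paranjape and Ramanan \cite{PR}. If $F_W\otimes L^{-1}$ had four independent sections, the determinant map $\wedge^2\CC^4\to H^0(L(x))=\CC^4$ would kill a non-zero decomposable vector, which is impossible. So $H^0(F_W\otimes L^{-1})=W^\vee$, and $F_W$ determines $W$. Therefore $\dim M_C^{st}(2,K_C,s)\ge3$.

\emph{Genus $85$.} Let $\Pic(S)$ be generated by an elliptic pencil $f$ and a section $R$, and let $H=19f+7R$. Then $H$ is ample and $H^2=168$. The only elliptic pencil has degree $7$, and $H^\perp$ is generated by a class of square $-168$. So the pair is not exceptional. The class $\lambda=f-R\equiv H$ has $\lambda^2=-4$, $\lambda H=2$ and no cohomology. Moreover $A=10f+3R$ has $Af=3$, while $B=9f+4R$ and $A-f$ are ample. The second construction above applies, and Lemma \ref{fibre} shows that the Mukai property fails.
\end{proof}

\begin{rem}
Apart from (E1), the only failure with $\cliff(C)\ge7$ is the one in genus $21$. With $\cliff(C)=6$ there are failures in infinitely many genera. Take $s\ge44$ divisible by $4$, and $\Pic(S)=\ZZ B\oplus\ZZ f$ with $B^2=s-4$, $Bf=4$, $f^2=0$. There are no $(-2)$-curves, so we may take $H=2B+f$ ample. The pair satisfies (E4) but not (E1). Its Clifford index is $6$ by \cite{GL}, since a non-maximal Clifford index is computed by a line bundle on $S$.
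\end{rem}

\section{The Fourier--Mukai partner}

We finish with the last step of Mukai's program. The proof of part i) is the one used in \cite{F1} in Picard number one. For an approach to uniqueness through the Wahl map, see \cite{CDS}.

\begin{theorem}\label{FM}
Assume that \eqref{range} holds, that $(S,C)$ is not exceptional and that there is no critical class. Let $T=M_C(2,K_C,s)$, and let $\U$ be a Poincar\'e bundle on $C\times T$, twisted by $\alpha\in\operatorname{Br}(T)$. Let $\widehat v$ be the twisted Mukai vector of $\U_{|\{x\}\times T}$.

i) $S$ is isomorphic to the moduli space $M_{\widehat v}(T,\alpha)$ of $\alpha$-twisted sheaves which are stable for a generic polarization. If $g\equiv3\pmod4$, then $\alpha$ is trivial.

ii) If $(S',C)$ satisfies the same assumptions, the identity of $C$ extends to an isomorphism $S\cong S'$.
\end{theorem}

\begin{proof}
Identify $T$ with $M_v(S)$ by Theorem \ref{main}. The twisted universal bundle on $S\times T$ restricts to a Poincar\'e bundle on $C\times T$, so we may normalize it to restrict to $\U$. For $s$ odd the moduli space is fine, as $\gcd(2,s)=1$. The universal bundle induces an equivalence $\Phi:D^b(S)\to D^b(T,\alpha)$ \cite{Ca}, hence a Hodge isometry of Mukai lattices \cite{HS}. This isometry sends $(0,0,1)$ to $\widehat v$. So $\widehat v$ is primitive and isotropic, and $\widehat v^\perp/\ZZ\widehat v\cong H^2(S,\ZZ)$. By \cite{Yo}, $M_{\widehat v}(T,\alpha)$ is a K3 surface whose second cohomology is Hodge isometric to $\widehat v^\perp/\ZZ\widehat v$. The Torelli theorem gives i).

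For ii), define $\Phi'$ in the same way. The equivalence $\Phi'^{-1}\Phi$ sends $\O_x$ to $\O_x$ for every $x\in C$. By \cite[Corollary 6.14]{Hu}, on a neighbourhood of $C$ it sends skyscraper sheaves to skyscraper sheaves and defines a birational map to $S'$. A birational map of K3 surfaces is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} E.~Arbarello, A.~Bruno and E.~Sernesi. Mukai's program for curves on a K3 surface. \emph{Algebr. Geom.} 1 (2014). arXiv:1309.0496.

\bibitem{Ba} A.~Bayer. Wall-crossing implies Brill--Noether: applications of stability conditions on surfaces. In \emph{Algebraic geometry: Salt Lake City 2015}, Proc. Sympos. Pure Math. 97, 2018.

\bibitem{Br} T.~Bridgeland. Stability conditions on K3 surfaces. \emph{Duke Math. J.} 141 (2008).

\bibitem{Ca} A.~C\u ald\u araru. Nonfine moduli spaces of sheaves on K3 surfaces. \emph{Int. Math. Res. Not.} (2002).

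\bibitem{CLW} Y.~Cheng, Z.~Li and H.~Wu. Mukai's program for nonprimitive curves on K3 surfaces. \emph{J. Inst. Math. Jussieu} 24 (2025), 1053--1091.

\bibitem{CDS} C.~Ciliberto, T.~Dedieu and E.~Sernesi. Wahl maps and extensions of canonical curves and K3 surfaces. arXiv:1802.04618.

\bibitem{CLM} C.~Ciliberto, A.~Lopez and R.~Miranda. Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds. \emph{Invent. Math.} 114 (1993), 641--667.

\bibitem{F1} S.~Feyzbakhsh. Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing. \emph{J. Reine Angew. Math.} 765 (2020). arXiv:1710.06692.

\bibitem{F2} S.~Feyzbakhsh. Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing, II. arXiv:2006.08410.

\bibitem{F3} S.~Feyzbakhsh. Hyperk\"ahler varieties as Brill--Noether loci on curves. arXiv:2205.00681.

\bibitem{FL} S.~Feyzbakhsh and C.~Li. Higher rank Clifford indices of curves on a K3 surface. arXiv:1810.10825.

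\bibitem{GL} M.~Green and R.~Lazarsfeld. Special divisors on curves on a K3 surface. \emph{Invent. Math.} 89 (1987), 357--370.

\bibitem{Hu} D.~Huybrechts. \emph{Fourier--Mukai transforms in algebraic geometry}. Oxford University Press, 2006.

\bibitem{HL} D.~Huybrechts and M.~Lehn. \emph{The geometry of moduli spaces of sheaves}. Vieweg, 1997.

\bibitem{HS} D.~Huybrechts and P.~Stellari. Equivalences of twisted K3 surfaces. \emph{Math. Ann.} 332 (2005).

\bibitem{Ki} A.~King. Moduli of representations of finite-dimensional algebras. \emph{Quart. J. Math. Oxford} 45 (1994).

\bibitem{Mu1} S.~Mukai. On the moduli space of bundles on K3 surfaces, I. In \emph{Vector bundles on algebraic varieties (Bombay, 1984)}, 1987.

\bibitem{Mu2} S.~Mukai. Curves and K3 surfaces of genus eleven. In \emph{Moduli of vector bundles}, Lecture Notes in Pure and Appl. Math. 179, 189--197. Dekker, 1996.

\bibitem{Mu3} S.~Mukai. Non-abelian Brill--Noether theory and Fano 3-folds. \emph{Sugaku Expositions} 14 (2001), 125--153.

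\bibitem{Pa} L.~Pagano. On the Brill--Noether loci of a curve embedded in a K3 surface. arXiv:1810.07166.

\bibitem{PR} K.~Paranjape and S.~Ramanan. On the canonical ring of a curve. In \emph{Algebraic geometry and commutative algebra, II}. Kinokuniya, 1988.

\bibitem{SD} B.~Saint-Donat. Projective models of K3 surfaces. \emph{Amer. J. Math.} 96 (1974), 602--639.

\bibitem{Sh} I.~Shatova. Brill--Noether generality of curves and K3 surfaces. arXiv:2601.14709.

\bibitem{Yo} K.~Yoshioka. Moduli spaces of twisted sheaves on a projective variety. In \emph{Moduli spaces and arithmetic geometry}, Adv. Stud. Pure Math. 45, 2006.

\end{thebibliography}

\end{document}
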